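\documentclass[reprint,amsmath,amssymb,aps,prx,nofootinbib]{revtex4-2}

\usepackage{mathtools,braket,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\MA}{\mathsf{MA}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\StoqMA}{\mathsf{StoqMA}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\LH}{\mathsf{LH}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\RePart}{Re}

\begin{document}

\title{Locating the Geometric Phase Threshold Between $\StoqMA$ and $\QMA$}
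\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We show that geometric phase need not vanish for a local Hamiltonian problem to lie in $\StoqMA$, and we determine how large it may be.
We assign to a Hamiltonian $H$ a \emph{phase energy} $\cE(H)$, which is defined by the holonomies of cycles in its transition graph and is zero exactly when $H$ has vanishing geometric phase (VGP).
For $n$ qubits and promise gap $\epsilon$, the local Hamiltonian problem under the promise $\cE(H)\le\epsilon/(8n^\alpha)$ is $\StoqMA$-complete for every $\alpha\ge2$ and $\QMA$-complete for every $\alpha<2$.
This strengthens the theorem of Karakashian and Hen, which is the case $\cE(H)=0$.
For real Hamiltonians it suffices that no cycle shorter than an explicit polynomial is frustrated.
That condition is in $\coNP$, whereas recognizing VGP is $\PSPACE$-complete.
The upper bound replaces the stoquastizing diagonal unitary, which may not exist even approximately, by a diagonal quantum channel.
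It shows that discarding all phases changes the ground energy, and the free energy at every temperature, by at most $4n^2\cE(H)$.
The lower bound uses good quantum LDPC codes and shows that the factor $n^2$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The sign problem limits quantum Monte Carlo (QMC) simulation~\cite{TW}, and it also leaves a mark on complexity theory.
Estimating the ground energy of a local Hamiltonian is $\QMA$-complete~\cite{KSV}.
For \emph{stoquastic} Hamiltonians, whose off-diagonal entries are all nonpositive, the problem is complete for the subclass $\StoqMA$~\cite{BBT,IPMKT}.
It is natural to ask how much sign structure a Hamiltonian can carry before the problem moves from one class to the other.

Karakashian and Hen~\cite{KH} gave a partial answer.
They proved that the problem stays in $\StoqMA$ under the promise of \emph{vanishing geometric phase} (VGP), meaning that the phases of the matrix entries cancel around every cycle of the transition graph.
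They proposed that the boundary between the two classes be understood as one between vanishing and non-vanishing phase.
They also noted that their results leave open what happens once the phase is nonzero.

Our main result (Theorem~\ref{thm:main}) locates the boundary.
We measure geometric phase by an energy $\cE(H)$ and compare it with the promise gap $\epsilon$.
The problem is $\StoqMA$-complete when $\cE(H)/\epsilon\le1/(8n^2)$.
It is $\QMA$-complete when $\cE(H)/\epsilon$ is allowed to reach $n^{-2+\eta}$, for any fixed $\eta>0$.
The easy side contains Hamiltonians at constant distance from every VGP Hamiltonian (Example~\ref{ex:projective}).
The hard side contains 3-local Hamiltonians in which no cycle of sublinear length carries any phase.

\subsection{Earlier Work Requires Exact Cancellation of Phases}

Hen~\cite{Hen} showed that three conditions are equivalent: $H$ has VGP; a diagonal unitary makes $H$ stoquastic; and the permutation matrix representation expansion (PMR-QMC)~\cite{GAH} of the partition function has nonnegative weights.
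The proof in Ref.~\cite{KH} starts from this equivalence.
Under VGP, $H$ has the same spectrum as its \emph{stoquastic proxy}, obtained by replacing each off-diagonal entry with minus its modulus, and a $\StoqMA$ verifier can estimate the ground energy of the proxy.
The last step also follows from the theorem of Grilo and Rozos on sparse stoquastic Hamiltonians~\cite{GR}.
The argument needs every cycle to be trivial, including cycles of exponential length, and Ref.~\cite{KH} shows that this is $\PSPACE$-complete to check.

Without VGP, the ground energy of the proxy is still a lower bound on that of $H$.
This is the diamagnetic inequality; see Ref.~\cite{CAHY} for its use in adiabatic optimization.
We need a converse.
Cheeger inequalities for magnetic Laplacians give estimates of this kind in terms of an optimal gauge~\cite{LLPP}, whereas we want one in terms of cycles.
The closest result we know is due to Janzer and Yip~\cite{JY}.
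Using traces of Chebyshev polynomials, they bound the Lov\'asz theta function of the complement of an $N$-vertex graph without odd cycles of length at most $g$ by $2+\frac12((2N-2)^{1/g}-1)^2$.
The scale $(\log N/g)^2$ in their bound is the one we find for real Hamiltonians.
Our estimate also allows complex phases, an arbitrary diagonal part and non-uniform edge lengths, and it holds at every temperature.
Its proof adapts three classical tools: IMS localization~\cite{Simon}, exponentially weighted test functions~\cite{Brooks} and Lipschitz extension~\cite{McShane}.

Our hardness proof combines two known ideas.
One is to carry all the signs of a Hamiltonian on a single pinned ancilla~\cite{JGL,NHES}.
The other is to turn a quantum code into a system of parity constraints that is far from satisfiable but has no short contradiction~\cite{DFHT,HL}.

\subsection{Outline}

In Sec.~\ref{sec:prelim}, we fix notation and state the results we quote.
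In Sec.~\ref{sec:energy}, we define the phase energy and a simpler sufficient condition, $L$-VGP.
In Sec.~\ref{sec:channel}, we construct the diagonal channel and compare the spectrum of $H$ with that of its proxy.
In Sec.~\ref{sec:threshold}, we prove the main result and treat the frustration-free problem.
In Sec.~\ref{sec:recognition}, we classify the complexity of recognizing $L$-VGP.
In Sec.~\ref{sec:aqc}, we give a consequence for adiabatic algorithms.
In Sec.~\ref{sec:discussion}, we discuss limitations and open problems.

\section{Preliminaries: notation \& key concepts}
\label{sec:prelim}

Throughout, $H$ is a Hamiltonian on $n\ge2$ qubits, with entries $H_{xy}$ in the computational basis and eigenvalues $\lambda_1(H)\le\lambda_2(H)\le\cdots$.
We write $Z_\beta(H)=\Tr e^{-\beta H}$ and
\begin{align*}
J(H):=\max_x\sum_{y\ne x}|H_{xy}|.
\end{align*}
The norm $\|\cdot\|$ of a matrix is the operator norm, and $\Arg$ takes values in $(-\pi,\pi]$.

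\begin{definition}
The \emph{transition graph} $G_H$ has vertex set $\{0,1\}^n$ and an edge $xy$ whenever $x\ne y$ and $H_{xy}\ne0$.
The edge carries the phase $\omega_{xy}:=-H_{xy}/|H_{xy}|$, so that $\omega_{yx}=\overline{\omega_{xy}}$.
A walk $\gamma=(x_0,\dots,x_t)$ has $|\gamma|=t$ steps, and we put
\begin{align*}
\Phi(\gamma):=\prod_{i=1}^t\omega_{x_{i-1}x_i},&&\varphi(\gamma):=|\Arg\Phi(\gamma)|.
\end{align*}
For a closed walk, $\Phi(\gamma)$ is its \emph{holonomy}, and $\gamma$ is \emph{frustrated} if $\Phi(\gamma)\ne1$.
$H$ has \emph{VGP} if no closed walk is frustrated.\qed
\end{definition}

\begin{definition}[from Ref.~\cite{KH}]
The \emph{stoquastic proxy} $\cS(H)$ has the diagonal of $H$ and the off-diagonal entries $-|H_{xy}|$.\qed
\end{definition}

\begin{definition}
The \emph{$k$-local Hamiltonian problem} is:
\begin{itemize}
\item[]\textbf{Input}: $H=\sum_ih_i$, with $\poly(n)$ terms of norm at most $\poly(n)$, each on at most $k$ qubits, and thresholds $a<b$ with $\epsilon:=b-a\ge1/\poly(n)$.
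\item[]\textbf{Problem}: Decide whether $\lambda_1(H)\le a$ (YES) or $\lambda_1(H)\ge b$ (NO), promised that one holds.\qed
\end{itemize}
\end{definition}

The classes $\MA$, $\StoqMA$ and $\QMA$ are as in Refs.~\cite{BBT,KH}.
We use the following published results.

\begin{enumerate}
\item[(F1)] The 2-local Hamiltonian problem is $\StoqMA$-hard for stoquastic Hamiltonians~\cite{BBT}.
\item[(F2)] The ground energy problem with inverse-polynomial promise gap is in $\StoqMA$ for stoquastic Hamiltonians of polynomial norm that have polynomially many nonzero entries per row, with efficiently computable positions and values~\cite{GR}.
\item[(F3)] The $k$-local Hamiltonian problem is in $\QMA$~\cite{KSV}, and it is $\QMA$-hard for real 2-local Hamiltonians~\cite{BL}.
\item[(F4)] For a sum of positive semidefinite stoquastic $k$-local terms, deciding whether $\lambda_1=0$ or $\lambda_1\ge1/\poly(n)$ is in $\MA$, and it is $\MA$-hard for $k\ge6$~\cite{BT}.
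\item[(F5)] There are constants $w$ and $\delta_0>0$ and a polynomial-time algorithm that, given $m$ in unary, outputs a CSS code of length $N\ge m$ with at least one logical qubit and distance at least $\delta_0N$. Its check matrices have all row and column weights at most $w$~\cite{PK,DHLV}.
\end{enumerate}

\section{Phase Energy}
\label{sec:energy}

A given holonomy costs less energy when it can be spread along a long cycle or placed on a weak edge.
The following definition accounts for both effects.
It is modeled on the extremal length of a network~\cite{Duffin}.

\subsection{Definitions and First Properties}

\begin{definition}
A \emph{length function} assigns a number $\ell_{xy}=\ell_{yx}>0$ to each edge of $G_H$.
Write $\ell(\gamma)$ for the total length of the steps of a walk.
We call $\ell$ \emph{admissible} if $\ell(\gamma)\ge\varphi(\gamma)$ for every closed walk $\gamma$.
Let $W_\ell$ be the matrix with entries $|H_{xy}|\,\ell_{xy}^2$ on edges and zero elsewhere.
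The \emph{phase energy} of $H$ is
\begin{align*}
\cE(H):=\inf_{\ell\text{ admissible}}\|W_\ell\|.\tag*{\qed}
\end{align*}
\end{definition}

The phase energy depends only on holonomies and on the moduli of off-diagonal entries.
Like VGP, it is therefore invariant under diagonal unitaries.
Constant length functions give a condition that is easier to state.

\begin{definition}
$H$ is \emph{$L$-VGP} if $\varphi(\gamma)\le\pi|\gamma|/L$ for every closed walk $\gamma$.\qed
\end{definition}

Since $\varphi\le\pi$, only walks with fewer than $L$ steps can violate this condition.
In particular, a real Hamiltonian is $L$-VGP if and only if all of its frustrated closed walks have at least $L$ steps.

\begin{proposition}
\label{prop:basic}
If $H$ is $L$-VGP, then $\cE(H)\le\pi^2J(H)/L^2$.
Moreover, $\cE(H)=0$ if and only if $H$ has VGP.
\end{proposition}

\begin{proof}
If $H$ is $L$-VGP, then $\ell\equiv\pi/L$ is admissible, and $\|W_\ell\|$ is at most the largest row sum of $W_\ell$.
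A VGP Hamiltonian is $L$-VGP for every $L$, so its phase energy is zero.
Conversely, suppose $\gamma$ is frustrated.
Every admissible $\ell$ gives some edge of $\gamma$ length at least $\varphi(\gamma)/|\gamma|$.
The norm of $W_\ell$ is at least each of its entries, so $\cE(H)>0$.
\end{proof}

\subsection{An Explicit Hamiltonian of Small Phase Energy That Is Far from VGP}

One might hope that small phase energy forces $H$ to be close in norm to a VGP Hamiltonian.
Our upper bound would then follow from Ref.~\cite{KH} by perturbation.
This is false, because of a topological obstruction familiar from coloring the projective plane~\cite{Youngs}.

\begin{example}
\label{ex:projective}
Let $R\ge2$, and consider the square grid formed by the integer points on the surface of the cube $[-R,R]^3$.
Let $H$ be minus its adjacency matrix, restricted to functions that are odd under $p\mapsto-p$.
We use the basis $(\ket p-\ket{-p})/\sqrt2$, with one $p$ from each antipodal pair, and pad with zeros to get a sparse Hamiltonian on $n=2\log_2R+O(1)$ qubits.
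Its nonzero entries are $\pm1$, and $J(H)\le4$.
A closed walk is frustrated exactly when it lifts to a grid walk from some $p$ to $-p$, which takes at least $2R$ steps.
Hence $\cE(H)\le\pi^2/R^2$, which is exponentially small in $n$.

Nevertheless, $\|H-H'\|\ge1$ for every VGP Hamiltonian $H'$.
Otherwise, the diagonal unitary that stoquastizes $H'$ would bring each nonzero entry of $H$ within an angle less than $\pi/2$ of the negative real axis.
Its entries would define an odd function $g$ from the grid to the unit circle that turns by less than $\pi/2$ along each edge.
The turns around a face add up to a multiple of $2\pi$, hence to zero.
The sphere is simply connected, so $g=e^{i\theta}$ for a real function $\theta$ that changes by less than $\pi/2$ along each edge.
Now $\theta(-p)-\theta(p)$ is an odd multiple of $\pi$ that changes by less than $\pi$ along each edge, so it is a nonzero constant.
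But it changes sign under $p\mapsto-p$, a contradiction.\qed
\end{example}

\section{Stoquastization by a Diagonal Channel}
\label{sec:channel}

Example~\ref{ex:projective} shows that a single diagonal unitary cannot remove the phases.
We instead remove them on each small ball of the transition graph, and let the balls label the Kraus operators of a channel.
The goal of this section is the following theorem, which does not assume that $H$ is local.
Here $\RePart$ denotes the entrywise real part.

\begin{theorem}
\label{thm:channel}
Let $\ell$ be admissible for $H$.
There are diagonal matrices $K_z$ with $\sum_zK_z^\dagger K_z=I$ such that $\widetilde H:=\sum_zK_z^\dagger HK_z$ satisfies
\begin{align*}
0\le\RePart\widetilde H-\cS(H)\le4n^2\,W_\ell
\end{align*}
entry by entry.
\end{theorem}

Fix $\ell$, and let $d$ be the shortest-path distance it defines on $G_H$, with $d=\infty$ between different components.
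Put
\begin{align*}
r:=\tfrac37,&&\kappa:=\tfrac74n,&&B(z):=\{x:d(z,x)<r\}.
\end{align*}

\subsection{Local Gauges}

A gauge built from a shortest-path tree can leave a phase of order $r$ on a very short edge.
The next lemma corrects it so that the remaining phase is proportional to the length of the edge.

\begin{lemma}
\label{lem:gauge}
For each vertex $z$ there is a function $g_z$ from $B(z)$ to the unit circle such that
\begin{align*}
\big|\Arg\big(g_z(x)\,\omega_{xy}\,\overline{g_z(y)}\big)\big|\le2\ell_{xy}
\end{align*}
for every edge $xy$ with $x,y\in B(z)$ and $\ell_{xy}\le\frac12$.
\end{lemma}

\begin{proof}
For $x\in B(z)$, fix a shortest walk $\gamma_x$ from $z$ to $x$, and write $d_x=\ell(\gamma_x)<r$.
For any walk $\gamma$ from $z$ to $x$, put
\begin{align*}
\theta(\gamma):=\Arg\big(\Phi(\gamma)\,\overline{\Phi(\gamma_x)}\big).
\end{align*}
Following $\gamma$ and then $\gamma_x$ backwards gives a closed walk, so admissibility yields
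\begin{align}
\label{eq:theta}
|\theta(\gamma)|\le\ell(\gamma)+d_x.
\end{align}
Define
\begin{align*}
u(x):=\min_{\gamma:\,z\to x}\big[\theta(\gamma)+2\ell(\gamma)\big].
\end{align*}
The bracket equals $2d_x$ for $\gamma_x$, and by Eq.~\eqref{eq:theta} it is always at least $\ell(\gamma)-d_x$.
So only the finitely many walks with $\ell(\gamma)\le3d_x$ compete.
The minimum is therefore attained, and every minimizer has $|\theta(\gamma)|\le4d_x<4r$.

Let $xy$ be an edge as in the statement, and put
\begin{align*}
\sigma:=\Arg\big(\Phi(\gamma_x)\,\omega_{xy}\,\overline{\Phi(\gamma_y)}\big).
\end{align*}
Admissibility gives $|\sigma|<2r+\frac12$.
Take a minimizer $\gamma$ for $x$, and let $\gamma'$ be $\gamma$ followed by the step from $x$ to $y$.
Then $\theta(\gamma')\equiv\theta(\gamma)+\sigma\pmod{2\pi}$.
Since $|\theta(\gamma)+\sigma|<6r+\frac12<\pi$, the congruence is an equality.
Therefore
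\begin{align*}
u(y)\le\theta(\gamma')+2\ell(\gamma')=u(x)+\sigma+2\ell_{xy}.
\end{align*}
Exchanging $x$ and $y$ replaces $\sigma$ by $-\sigma$, so $|\sigma+u(x)-u(y)|\le2\ell_{xy}$.
The function $g_z(x):=\Phi(\gamma_x)\,e^{iu(x)}$ satisfies
$g_z(x)\,\omega_{xy}\,\overline{g_z(y)}=e^{i(\sigma+u(x)-u(y))}$,
which proves the lemma.
\end{proof}

\subsection{A Slowly Varying Partition of Unity}

The factor $n^2$ enters here.
A ball can contain $2^n$ vertices, so its weight function must decay at a rate of order $n$.

\begin{lemma}
\label{lem:partition}
There are numbers $\chi_z(x)\ge0$, vanishing unless $x\in B(z)$, such that $\sum_z\chi_z(x)^2=1$ for every $x$ and
\begin{align*}
\sum_z\chi_z(x)\chi_z(y)\ge1-\kappa^2\ell_{xy}^2
\end{align*}
for every edge $xy$ with $\kappa^2\ell_{xy}^2\le2$.
\end{lemma}

\begin{proof}
Let $v(x)$ be the vector with coordinates
\begin{align*}
v_z(x):=\sinh\big(\kappa\max\{r-d(z,x),0\}\big),
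\end{align*}
and put $\chi(x):=v(x)/\|v(x)\|$.
For $n\ge2$,
\begin{align*}
\|v(x)\|\ge v_x(x)=\sinh(3n/4)\ge2^{n/2}.
\end{align*}
For real $s$ and $t$, the Cauchy--Schwarz inequality and the convexity of $\cosh^2$ give
\begin{align*}
(\sinh s-\sinh t)^2&\le(s-t)^2\,\frac{\cosh^2s+\cosh^2t}{2}\\
&=(s-t)^2\Big(1+\frac{\sinh^2s+\sinh^2t}{2}\Big).
\end{align*}
The arguments of $\sinh$ in $v_z(x)$ and $v_z(y)$ differ by at most $\kappa\ell_{xy}$.
Write $p=\|v(x)\|$ and $q=\|v(y)\|$, so that $2^n\le pq$.
Summing over $z$ gives
\begin{align*}
\|v(x)-v(y)\|^2&\le\kappa^2\ell_{xy}^2\Big(2^n+\frac{p^2+q^2}{2}\Big)\\
&\le\kappa^2\ell_{xy}^2\Big(2pq+\frac{(p-q)^2}{2}\Big)\\
&\le2pq\,\kappa^2\ell_{xy}^2+(p-q)^2.
\end{align*}
The left side equals $(p-q)^2+2pq\,(1-\chi(x)\cdot\chi(y))$, and the claim follows.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:channel}}

\begin{proof}[Proof (of Theorem~\ref{thm:channel})]
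Define
\begin{align*}
K_z:=\sum_{x\in B(z)}\chi_z(x)\,\overline{g_z(x)}\,\ket x\!\bra x.
\end{align*}
Then $\sum_zK_z^\dagger K_z=I$, and $\widetilde H$ has the same diagonal as $H$.
Off the diagonal, $\widetilde H$ vanishes except on edges, where $\RePart\widetilde H_{xy}=-|H_{xy}|\,c_{xy}$ with
\begin{align*}
c_{xy}:=\sum_z\chi_z(x)\chi_z(y)\,\RePart\big(g_z(x)\,\omega_{xy}\,\overline{g_z(y)}\big).
\end{align*}
Only those $z$ with $x,y\in B(z)$ contribute, and $|c_{xy}|\le1$.
It remains to show that $1-c_{xy}\le4n^2\ell_{xy}^2$.
This is clear if $4n^2\ell_{xy}^2\ge2$.
Otherwise $\ell_{xy}<\frac12$ and $\kappa^2\ell_{xy}^2<2$, so both lemmas apply.
Using $\cos t\ge1-t^2/2$, we obtain
\begin{align*}
c_{xy}\ge(1-2\ell_{xy}^2)\sum_z\chi_z(x)\chi_z(y)\ge1-(2+\kappa^2)\,\ell_{xy}^2.
\end{align*}
Finally, $2+\frac{49}{16}n^2\le4n^2$ for $n\ge2$.
\end{proof}

\subsection{Comparing the Spectra}

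\begin{theorem}
\label{thm:spectra}
Let $\mu:=4n^2\cE(H)$. Then:
\begin{enumerate}
\item[(i)] $0\le\lambda_1(H)-\lambda_1(\cS(H))\le\mu$.
\item[(ii)] $\sum_{i\le j}\lambda_i(H)\le\sum_{i\le j}\lambda_i(\cS(H))+j\mu$ for every $j$.
\item[(iii)] $e^{-\beta\mu}\le Z_\beta(H)/Z_\beta(\cS(H))\le1$ for every $\beta\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (ii).
Fix an admissible $\ell$, and take the $K_z$ from Theorem~\ref{thm:channel}.
Let $\Pi$ be a real projector onto $j$ lowest eigenvectors of $\cS(H)$, and put $\rho:=\sum_zK_z\Pi K_z^\dagger$.
The $K_z$ are diagonal, so $\sum_zK_zK_z^\dagger=I$ as well.
Hence $0\preceq\rho\preceq I$ and $\Tr\rho=j$.
Ky Fan's minimum principle gives
\begin{align*}
\sum_{i\le j}\lambda_i(H)\le\Tr(H\rho)=\Tr(\widetilde H\Pi)=\Tr\big((\RePart\widetilde H)\Pi\big),
\end{align*}
where the last step uses that $\Pi$ is real and symmetric.
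The norm is monotone on matrices with nonnegative entries, so $\|\RePart\widetilde H-\cS(H)\|\le4n^2\|W_\ell\|$.
Taking the infimum over $\ell$ proves (ii).

The upper bound in (i) is the case $j=1$.
For the lower bound, put $f_x=|\psi_x|$ for a ground state $\psi$ of $H$.
Then $\braket{f|\cS(H)|f}\le\braket{\psi|H|\psi}$.

For (iii), put $s_i=-\lambda_i(\cS(H))-\mu$ and $t_i=-\lambda_i(H)$.
Convexity gives $e^{\beta t_i}-e^{\beta s_i}\ge\beta e^{\beta s_i}(t_i-s_i)$.
The weights $\beta e^{\beta s_i}$ are nonnegative and nonincreasing in $i$, and by (ii) the partial sums of $t_i-s_i$ are nonnegative.
Summation by parts gives $\sum_ie^{\beta t_i}\ge\sum_ie^{\beta s_i}$, which is the lower bound.
For the upper bound, take $c\ge\max_xH_{xx}$.
The entries of $cI-\cS(H)$ are the moduli of those of $cI-H$.
So $\Tr(cI-H)^t\le\Tr(cI-\cS(H))^t$ for every integer $t\ge0$, and we sum the exponential series.
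\end{proof}

The ratio in (iii) is the mean phase of the PMR-QMC weights when closed walks are sampled according to the moduli of those weights.
Thus the sign problem is at most polynomially severe whenever $\beta n^2\cE(H)=O(\log n)$.

The phase energy can overestimate the effect of phases that lie where the ground state has little weight.
After weighting by a trial state, the cycle criterion becomes necessary as well as sufficient, up to a factor $O(n^2)$.
Define
\begin{align*}
\cE_0(H):=\inf_{f,\ell}\braket{f|\cS(H)+W_\ell|f}-\lambda_1(\cS(H)),
\end{align*}
where $f$ ranges over nonnegative unit vectors and $\ell$ over admissible length functions.
Choosing $f$ to be a nonnegative ground state of $\cS(H)$ shows that $\cE_0(H)\le\cE(H)$.

\begin{proposition}
\label{prop:twosided}
For every $H$,
\begin{align*}
\frac{2}{\pi^2}\,\cE_0(H)\le\lambda_1(H)-\lambda_1(\cS(H))\le4n^2\,\cE_0(H).
\end{align*}
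\end{proposition}

\begin{proof}
Write $e(f):=\braket{f|\cS(H)|f}-\lambda_1(\cS(H))\ge0$.
For any $f$ and $\ell$ we have $\lambda_1(H)\le\braket{f|\widetilde H|f}$, because $\sum_z\|K_zf\|^2=1$.
By Theorem~\ref{thm:channel}, the energy difference is then at most $e(f)+4n^2\braket{f|W_\ell|f}$.
This gives the upper bound.

For the lower bound, write a ground state of $H$ as $\psi_x=f_xe^{i\theta_x}$ with $f_x\ge0$, and put $t_{xy}:=|\Arg(\omega_{xy}e^{i(\theta_y-\theta_x)})|$.
The factors $e^{i\theta_x}$ cancel around a closed walk, so $\ell=t+\eta$ is admissible for every $\eta>0$.
The energy difference equals
\begin{align*}
e(f)+\sum_{x\ne y}|H_{xy}|\,f_xf_y\,(1-\cos t_{xy}).
\end{align*}
Apply $1-\cos t\ge2t^2/\pi^2$ on $[0,\pi]$, and let $\eta\to0$.
\end{proof}

\section{The Complexity Threshold}
\label{sec:threshold}

\begin{definition}
For real $\alpha$, let $\LH_\alpha$ be the $k$-local Hamiltonian problem under the additional promise
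\begin{align*}
\cE(H)\le\frac{\epsilon}{8n^\alpha}.\tag*{\qed}
\end{align*}
\end{definition}

We can now state the main result.

\begin{theorem}
\label{thm:main}
Fix $k\ge3$.
Then $\LH_\alpha$ is $\StoqMA$-complete for every $\alpha\ge2$, and it is $\QMA$-complete for every $\alpha<2$.
The first statement also holds for $k=2$.
The second holds even for real Hamiltonians.
\end{theorem}

Every VGP Hamiltonian satisfies the promise for every $\alpha$.
So Theorem~\ref{thm:main} contains the main theorem of Ref.~\cite{KH}.
We will also obtain a version in terms of cycle length alone.

\begin{corollary}
\label{cor:length}
Fix $k\ge3$ and $\eta>0$.
The $k$-local Hamiltonian problem for $L$-VGP Hamiltonians is
\begin{enumerate}
\item[(i)] $\StoqMA$-complete if $L\ge9n\sqrt{J(H)/\epsilon}$;
\item[(ii)] $\QMA$-complete if only $L\ge n^{1-\eta}\sqrt{J(H)/\epsilon}$ is promised.
\end{enumerate}
\end{corollary}

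\subsection{A Proof That $\LH_2\in\StoqMA$}
\label{sec:membership}

Under the promise, Theorem~\ref{thm:spectra}(i) gives
\begin{align*}
\lambda_1(H)\le a&\implies\lambda_1(\cS(H))\le a,\\
\lambda_1(H)\ge b&\implies\lambda_1(\cS(H))\ge a+\epsilon/2.
\end{align*}
The proxy of a local Hamiltonian need not be local, as Ref.~\cite{KH} points out.
It is, however, sparse and stoquastic, and its entries can be computed to polynomially many bits.
Round the entries symmetrically so that the matrix changes by at most $\epsilon/8$ in norm.
Then apply (F2) with thresholds $a+\epsilon/8$ and $a+3\epsilon/8$.
This proves $\LH_2\in\StoqMA$.\qed

\begin{remark}
The verifier never computes $\ell$ or the channel, and the promise on $\cE(H)$ is used only for NO instances.
The proof also works when $H$ is merely sparse.
By Proposition~\ref{prop:twosided}, it works with $\cE_0(H)$ in place of $\cE(H)$.\qed
\end{remark}

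\subsection{Pinning a Qubit Without Short Frustrated Cycles}

For hardness we must hide arbitrary signs in very long cycles at little cost in energy.
The tool is a set of parity constraints that forces one bit to be zero, although no small subset of them does so.
Let $e_1$ be the first standard basis vector of $\F_2^Q$.

\begin{lemma}
\label{lem:pin}
There are constants $\delta>0$ and $C_0$ and a polynomial-time algorithm that, given $m$ in unary, outputs vectors $F_1,\dots,F_M\in\F_2^Q$ of weight at most $3$, with $m\le M\le Q\le C_0M$, such that:
\begin{enumerate}
\item[(a)] every $s\in\F_2^Q$ with $s_1=1$ has $F_j\cdot s=1$ for at least $\delta M$ indices $j$;
\item[(b)] if $\sum_{j\in T}F_j=e_1$, then $|T|\ge\delta M$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:pin}.
\end{proof}

\begin{proposition}
\label{prop:reduction}
Let $H_0=\sum_ih_i$ be a real $k$-local Hamiltonian on $n_0$ qubits, with $k\ge2$, and put $J_0:=\sum_iJ(h_i)$.
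Given $m\ge n_0$ in unary, one can efficiently construct a real $(k+1)$-local Hamiltonian $H$ on $n\ge m$ qubits such that
\begin{align*}
\lambda_1(H)=\lambda_1(H_0),&&J(H)\le CJ_0,
\end{align*}
and $H$ is $(n/C)$-VGP.
Here $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Split the off-diagonal entries of each $h_i$ by sign.
This gives $H_0=V-A+B$, where $V$ is diagonal, and $A$ and $B$ are symmetric $k$-local matrices with nonnegative entries and zero diagonal.
The row sums of $A+B$ are at most $J_0$, so $\|B\|\le J_0$.

Add a register of $Q$ qubits, with $Q$ and the $F_j$ as in Lemma~\ref{lem:pin}.
For $F\in\F_2^Q$, let $X^F$ be the product of the Pauli $X$ operators on the support of $F$ in that register.
Define
\begin{align}
\label{eq:hard}
H:=V-A+B\,X^{e_1}+\frac{J_0}{\delta M}\sum_{j=1}^M\big(I-X^{F_j}\big).
\end{align}
This Hamiltonian is $(k+1)$-local, and $J(H)\le(1+1/\delta)J_0$.

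\emph{Ground energy.}
The $X$ operator of every added qubit commutes with $H$.
Label their joint eigenspaces by $s\in\F_2^Q$, so that $X^F=(-1)^{F\cdot s}$.
For $s=0$, $H$ acts as $H_0$.
For any other $s$ with $s_1=0$, it acts as $H_0$ plus a nonnegative constant.
For $s_1=1$, it acts as $H_0-2B$ plus a constant, which is at least $2J_0$ by Lemma~\ref{lem:pin}(a).
Hence $\lambda_1(H)=\lambda_1(H_0)$.

\emph{Cycles.}
There are three kinds of edges in $G_H$, distinguished by the qubits they flip.
Edges from $A$ flip only original qubits and have phase $1$.
Edges from $BX^{e_1}$ flip original qubits and the first added qubit, and have phase $-1$.
Edges from $X^{F_j}$ flip only added qubits and have phase $1$.
A frustrated closed walk therefore uses an odd number of edges of the second kind.
The added register must return to its initial value, so the vectors $F_j$ used an odd number of times sum to $e_1$.
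By Lemma~\ref{lem:pin}(b), the walk has at least $\delta M$ steps.
Since $n=n_0+Q\le(1+C_0)M$, this proves the proposition.
\end{proof}

The same gadget shows that Theorem~\ref{thm:spectra} cannot be improved.

\begin{example}
\label{ex:tight}
Take $m>1/\delta$, so that no $F_j$ equals $e_1$.
On $n=Q$ qubits, let
\begin{align*}
H=X^{e_1}+\frac1{\delta M}\sum_j\big(I-X^{F_j}\big).
\end{align*}
The argument above gives $\lambda_1(H)=1$ and shows that $H$ is $\delta M$-VGP, so $\cE(H)=O(n^{-2})$.
The proxy replaces $X^{e_1}$ by $-X^{e_1}$ and has ground energy $-1$.
Thus the factor $n^2$ in Theorem~\ref{thm:spectra}(i) is optimal up to a constant, even for commuting 3-local Hamiltonians.\qed
\end{example}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof (of Theorem~\ref{thm:main} and Corollary~\ref{cor:length})]
For $\alpha\ge2$, membership in $\StoqMA$ was shown in Sec.~\ref{sec:membership}.
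Hardness follows from (F1), since stoquastic Hamiltonians have $\cE=0$.
Corollary~\ref{cor:length}(i) follows from Proposition~\ref{prop:basic} and the inequality $8\pi^2<9^2$.

Now let $\alpha<2$.
Membership in $\QMA$ is part of (F3).
For hardness, take a real 2-local instance $H_0$ with promise gap $\epsilon$.
Apply Proposition~\ref{prop:reduction} and keep the thresholds $a$ and $b$.
The resulting 3-local instance has the same answer, and Proposition~\ref{prop:basic} gives
\begin{align*}
\cE(H)\le\frac{\pi^2C^3J_0}{n^2}.
\end{align*}
The ratio $J_0/\epsilon$ is polynomial in $n_0$.
So we may choose $m=\poly(n_0)$ with $m^{2-\alpha}\ge8\pi^2C^3J_0/\epsilon$.
Since $n\ge m$, the promise of $\LH_\alpha$ holds.
Choosing instead $m^\eta\ge C\sqrt{CJ_0/\epsilon}$ gives $n/C\ge n^{1-\eta}\sqrt{J(H)/\epsilon}$, which proves Corollary~\ref{cor:length}(ii).
\end{proof}

\begin{remark}
\label{rem:pcp}
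The reduction preserves $\epsilon$ and increases the off-diagonal weight by only a constant factor.
Suppose the local Hamiltonian problem for real Hamiltonians is $\QMA$-hard with $\epsilon=\Omega(J_0)$, as the quantum PCP conjecture predicts.
Then, for some constant locality, hardness already holds at $\cE(H)=O(\epsilon/n^2)$.
The threshold would then be sharp up to a constant factor.\qed
\end{remark}

The instances above have frustrated cycles of linear length.
The trade-off in Corollary~\ref{cor:length} is in fact sharp at every polynomial length.

\begin{proposition}
\label{prop:stretch}
For every $p\ge1$ and $\eta>0$ there is a $k$ such that the $k$-local Hamiltonian problem is $\QMA$-complete for real $L$-VGP Hamiltonians with
\begin{align*}
L\ge\max\big\{n^p,\ n^{1-\eta}\sqrt{J(H)/\epsilon}\big\}.
\end{align*}
\end{proposition}

\begin{proof}
See Appendix~\ref{app:stretch}.
\end{proof}

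\subsection{A Frustration-Free Problem in $\MA$}

Ref.~\cite{KH} also places a frustration-free problem in $\MA$.
There, $H$ has VGP and each term collects all entries with a given flip pattern.
Both restrictions can be relaxed.
Call a $k$-local decomposition $H=\sum_ih_i$ \emph{aligned} if each $h_i$ is positive semidefinite and has VGP, and no two terms contribute different phases to the same off-diagonal entry.
The terms in Ref.~\cite{KH} are aligned once each is shifted to have ground energy zero, because their transition graphs are disjoint matchings.
As in that paper, we take entries to be given in polar form.

\begin{corollary}
For aligned decompositions with $\cE(H)\le\epsilon/(8n^2)$, deciding whether $\lambda_1(H)=0$ or $\lambda_1(H)\ge\epsilon$ is in $\MA$.
It is $\MA$-complete for $k\ge6$.
\end{corollary}

\begin{proof}
Alignment gives $\cS(H)=\sum_i\cS(h_i)$.
Each $\cS(h_i)$ is $k$-local and stoquastic, and it is positive semidefinite because it is unitarily equivalent to $h_i$.
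By Theorem~\ref{thm:spectra}(i), $\lambda_1(\cS(H))$ is zero in the first case and at least $\epsilon/2$ in the second.
Membership now follows from (F4).
So does hardness, since positive semidefinite stoquastic terms are aligned and give $\cE=0$.
\end{proof}

\section{Complexity of $L$-VGP Recognition}
\label{sec:recognition}

Ref.~\cite{KH} observes that the VGP promise is far harder to check than to use.
The weaker promise of Corollary~\ref{cor:length} is much easier to check.
We follow the input convention of that paper, in which the phases of the entries are roots of unity with efficiently computable exponents.

\begin{proposition}
\label{prop:recognition}
Fix $k\ge2$.
Given a $k$-local Hamiltonian $H$ and an integer $L$ in unary, deciding whether $H$ is $L$-VGP is $\coNP$-complete.
\end{proposition}

\begin{proof}
A violation is a closed walk $\gamma$ with $|\gamma|<L$ and $\varphi(\gamma)>\pi|\gamma|/L$.
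It can be written down and checked exactly in polynomial time.

For hardness we reuse the instance from Ref.~\cite{KH}.
Given positive integers $a_i$, let $T=\sum_ia_iZ_{i+2}$ and
\begin{align*}
H=-(T+\tfrac12)X_1-(T-\tfrac12)X_2-X_1X_2.
\end{align*}
Each triangle of $G_H$ uses all three flip patterns and keeps the value of $T$ fixed.
Its holonomy is the sign of $T^2-\frac14$.
So $H$ fails to be $4$-VGP exactly when some choice of signs gives $\sum_i\pm a_i=0$, which is the $\mathsf{NP}$-complete partition problem.
\end{proof}

Table~\ref{tab:summary} compares the promises.

\begin{table*}[t]
\begin{tabular}{l|c|c}
Promise on $H$ & Local Hamiltonian problem & Recognition\\\hline
Stoquastic & $\StoqMA$-complete~\cite{BBT,IPMKT} & $\coNP$-complete~\cite{IPMKT}\\
VGP & $\StoqMA$-complete~\cite{KH} & $\PSPACE$-complete~\cite{KH}\\
$L$-VGP with $L\ge9n\sqrt{J(H)/\epsilon}$ & $\StoqMA$-complete & $\coNP$-complete\\
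$L$-VGP with $L\ge n^{1-\eta}\sqrt{J(H)/\epsilon}$ & $\QMA$-complete & $\coNP$-complete
\end{tabular}
\caption{Complexity under each promise, for sufficiently large constant locality. In the last two rows, recognition refers to a value of $L$ given in unary. Those two rows are Corollary~\ref{cor:length} and Proposition~\ref{prop:recognition}.}
\label{tab:summary}
\end{table*}

\section{Adiabatic Algorithms with Small Phase Energy}
\label{sec:aqc}

Ref.~\cite{KH} argues that an annealer with VGP drivers gains nothing over a stoquastic one.
Crosson et al.~\cite{CAHY} give evidence that removing signs from a Hamiltonian tends to enlarge its spectral gap.
Theorem~\ref{thm:spectra} gives a worst-case bound on how much of the gap can be lost.

\begin{corollary}
Let $\mu=4n^2\cE(H)$, and suppose that $\Delta:=\lambda_2(H)-\lambda_1(H)>2\mu$.
Then $\cS(H)$ has spectral gap at least $\Delta-2\mu$.
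The computational-basis distributions of the two ground states are within total variation distance $\sqrt{\mu/(\Delta-2\mu)}$.
\end{corollary}

\begin{proof}
Write the gap of $\cS(H)$ as $(\lambda_1+\lambda_2)-2\lambda_1$.
Theorem~\ref{thm:spectra}(ii) with $j=2$ bounds the first term from below, and Theorem~\ref{thm:spectra}(i) bounds the second.
This gives $\Delta-2\mu$.

Let $f_x=|\psi_x|$ for the ground state $\psi$ of $H$, and let $\xi$ be the ground state of $\cS(H)$.
Then $\braket{f|\cS(H)|f}\le\lambda_1(H)\le\lambda_1(\cS(H))+\mu$.
Hence $1-|\braket{f|\xi}|^2\le\mu/(\Delta-2\mu)$, and total variation distance is at most trace distance.
\end{proof}

Suppose an adiabatic path $H(s)$ has minimum gap $\Delta$ and satisfies $\cE(H(s))\ll\Delta/n^2$ throughout.
Then the stoquastic path $\cS(H(s))$ has nearly as large a minimum gap and nearly the same ground-state statistics.
A frustrated cycle is therefore not enough, by itself, to show that a driver improves on its stoquastic counterpart in either respect.

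\section{Discussion}
\label{sec:discussion}

\subsubsection{The boundary lies at nonzero geometric phase}
$\StoqMA$-completeness extends past VGP, up to phase energy of order $\epsilon/n^2$.
Unless $\StoqMA=\QMA$, the exponent cannot be lowered.
At inverse-polynomial precision, only cycles of polynomial length need to be controlled.

\subsubsection{Diagonal channels do more than diagonal unitaries}
In Ref.~\cite{KH}, the proxy is useful because it is unitarily equivalent to $H$.
In our setting no diagonal unitary need come close to relating the two.
A diagonal channel is enough, because it is unital and so still compares the low-lying spectra.

\subsubsection{Scope and limitations}
Theorem~\ref{thm:main} classifies promise problems, and individual Hamiltonians above the threshold may be easy.
It leaves a window of width $n^{o(1)}$, which Remark~\ref{rem:pcp} narrows to a constant only conditionally.
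Models with short frustrated cycles of large weight, such as the triangular Heisenberg antiferromagnet in the standard basis, lie far above the threshold.
We do not give an algorithm for computing $\cE(H)$.
Finally, a large mean phase does not guarantee that QMC mixes rapidly.

\subsubsection{Open problems}

\begin{problem}[2-local and geometrically local Hamiltonians]
Our hard instances are 3-local and use expanding codes.
What is the threshold exponent for 2-local or geometrically local Hamiltonians?
The ring $X_1X_n-\sum_{i<n}X_iX_{i+1}$ has $\cE\le\pi^2/n$, and its ground energy exceeds that of its proxy by $2$.
So for these classes the best factor in Theorem~\ref{thm:spectra}(i) has order between $n$ and $n^2$.
\end{problem}

\begin{problem}[The critical window]
Is the problem $\QMA$-hard at $\cE(H)=O(\epsilon/n^2)$ unconditionally, at least for sparse Hamiltonians?
\end{problem}

\begin{problem}[Block-diagonal gauges]
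Suppose $H$ is stoquastic after conjugation by an unknown block-diagonal unitary with fixed blocks of constant size.
Is its ground energy problem in $\StoqMA$?
VGP is the case of blocks of size one.
\end{problem}

\appendix
\onecolumngrid

\section{Proof of Lemma~\ref{lem:pin}}
\label{app:pin}

We follow the passage from codes to parity constraints in Refs.~\cite{DFHT,HL}, with the right-hand side of the system multiplied by an extra variable.

Take the code from (F5), with check matrices $G_X$ and $G_Z$ satisfying $G_XG_Z^{\mathsf T}=0$.
Delete any zero rows, so that $G_X$ has at most $wN$ rows.
The distance bound says that every vector in $\ker G_Z\setminus\operatorname{row}G_X$ or in $\ker G_X\setminus\operatorname{row}G_Z$ has weight at least $\delta_0N$.
The code has a logical qubit, so Gaussian elimination finds some $v\in\ker G_Z\setminus\operatorname{row}G_X$.
For $1\le j\le N$, let $F'_j$ be the vector whose first coordinate is $v_j$ and whose remaining coordinates form column $j$ of $G_X$.

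If $s=(1,t)$, then the vector $(F'_j\cdot s)_j$ equals $v+G_X^{\mathsf T}t$.
It lies in $\ker G_Z\setminus\operatorname{row}G_X$, so its weight is at least $\delta_0N$.

If $\sum_{j\in T}F'_j=e_1$, then the indicator vector $u$ of $T$ satisfies $G_Xu=0$ and $u\cdot v=1$.
Since $v$ is orthogonal to $\operatorname{row}G_Z$, we have $u\in\ker G_X\setminus\operatorname{row}G_Z$.
Hence $|T|\ge\delta_0N$.

It remains to reduce the weights, which are at most $w+1$.
If $F'_j$ has support $\{i_1,\dots,i_t\}$ with $t>3$, introduce new coordinates $y_1,\dots,y_{t-3}$ used only for this $j$.
Replace $F'_j$ by the chain of $t-2$ vectors with supports
\begin{align*}
\{i_1,i_2,y_1\},\quad\{y_1,i_3,y_2\},\quad\dots,\quad\{y_{t-3},i_{t-1},i_t\}.
\end{align*}
Let $F_1,\dots,F_M$ be the resulting list, so that $N\le M\le wN$.
Each chain sums to $F'_j$.
So whenever $F'_j\cdot s=1$, some member of its chain has inner product $1$ with $s$.
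A subset that sums to $e_1$ must cancel every new coordinate, so it contains all or none of each chain.
Both (a) and (b) therefore hold with $\delta=\delta_0/w$.
At most $1+2wN$ coordinates are used, and we pad with unused ones to ensure $Q\ge M$.\qed

\section{Proof of Proposition~\ref{prop:stretch}}
\label{app:stretch}

Start from a real 2-local instance $H_0$ as in (F3).
We modify Eq.~\eqref{eq:hard} so that applying $X^{F_j}$ requires a full turn of a counter.

\emph{The counter.}
For each $j$, add $c$ digits of $q\ge3$ qubits each.
The qubits are indexed by $(i,t)$, with $1\le i\le c$ and $0\le t<q$.
Let $\sigma^+=\ket1\!\bra0$ and $\sigma^-=\ket0\!\bra1$, and define
\begin{align*}
T_{i,t}:=\sigma^+_{i,t+1}\sigma^-_{i,t}\prod_{i'<i}\sigma^+_{i',0}\sigma^-_{i',q-1}\quad(0\le t\le q-2),&&
T_*:=X^{F_j}\prod_{i=1}^c\sigma^+_{i,0}\sigma^-_{i,q-1}.
\end{align*}
Let $N_i$ count the ones in digit $i$, and put
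\begin{align*}
P_j:=\sum_T\big(T^\dagger T+TT^\dagger-T-T^\dagger\big)+\sum_{i=1}^c(N_i-1)^2,
\end{align*}
where $T$ runs over the operators just defined.
Then $P_j$ is stoquastic and $(2c+3)$-local, and $J(P_j)\le cq$.
Each $T$ is a partial isometry, so its summand equals $(TT^\dagger-T)^\dagger(TT^\dagger-T)\succeq0$.
Write $\Lambda:=q^c$, and let $H$ be the Hamiltonian of Eq.~\eqref{eq:hard} with each $I-X^{F_j}$ replaced by $\frac12\Lambda^2P_j$.

\emph{Ground energy.}
The numbers $N_i$ are conserved.
If some $N_i\ne1$, then $P_j\succeq1$.
If every $N_i=1$, the counter holds a base-$q$ numeral, and $\sum_TT$ increments it modulo $\Lambda$ and applies $X^{F_j}$ on overflow.
So $P_j$ is the Laplacian of a ring of $\Lambda$ sites, twisted by the sign $X^{F_j}$.
Its least eigenvalue is $0$ if $X^{F_j}=1$, and it is $2-2\cos(\pi/\Lambda)\ge4/\Lambda^2$ if $X^{F_j}=-1$.
In each sector $s$, the least eigenvalue of $\frac12\Lambda^2P_j$ is thus $0$ when $F_j\cdot s=0$ and at least $2$ otherwise.
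The proof of Proposition~\ref{prop:reduction} now gives $\lambda_1(H)=\lambda_1(H_0)$.

\emph{Cycles.}
Consider any closed walk, with no assumption on the values $N_i$, and fix a counter.
Let $\nu_{i,t}$ be the number of steps generated by $T_{i,t}$ minus the number generated by its adjoint, and define $\nu_*$ likewise.
Every qubit is raised as often as it is lowered.
For the qubits $(i,t)$ with $1\le t\le q-2$, this says that $\nu_{i,t}=:\nu_i$ does not depend on $t$.
For the qubit $(i,q-1)$, it says that
\begin{align*}
\nu_i=\nu_*+(q-1)\sum_{i'>i}\nu_{i'}.
\end{align*}
Hence $\nu_i=q^{c-i}\nu_*$, and the walk spends at least $|\nu_*|+(q-1)\sum_i|\nu_i|=\Lambda|\nu_*|$ steps on this counter.
In a frustrated closed walk, Lemma~\ref{lem:pin}(b) forces $\nu_*$ to be odd for at least $\delta M$ counters.
So $H$ is $L$-VGP with $L=\delta M\Lambda$.

\emph{Parameters.}
We have $n=O(cqM)$ and $J(H)=O(cq\Lambda^2J_0)$, so
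\begin{align*}
\frac{n\sqrt{J(H)/\epsilon}}{L}=O\Big((cq)^{3/2}\sqrt{J_0/\epsilon}\Big).
\end{align*}
Take $q=n_0$ and $m=n_0^u$, with $u$ and $c$ constant.
The right side is then bounded by a polynomial in $n_0$ whose degree depends on neither $u$ nor $c$.
Since $n\ge n_0^u$, we can fix $u$ so that this bound is at most $n^\eta$ for large $n_0$.
Then $n=O(c\,n_0^{u'})$ for some $u'$ independent of $c$.
Fixing $c>pu'$ gives $L\ge\delta n_0^c\ge n^p$ for large $n_0$.
Small instances can be padded.
This proves $\QMA$-hardness with $k=2c+3$, and membership is part of (F3).\qed

\end{document}
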